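# Two edges per client: a short proof of the Konrad–Rosén semi-matching theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konrad and Rosén proved that a one-way message of $n$ edges suffices to approximate an optimal semi-matching within a factor $\sqrt n+2$, and that $2n$ edges suffice for a factor $2n^{1/3}+2$. We prove both statements from first principles in about a page. The new step is to choose the second edges greedily, under a load cap proportional to the size of a first-level class. A good assignment can then be written down explicitly, without Hall's theorem, Hölder's inequality or duality. The proof lowers the constant $2$ to $1.89$ and extends to weighted clients with no loss.

## 1. The theorem and previous work

Let $G=(A,B,E)$ be a bipartite graph with $n=|A|\ge 1$ *clients* and $m=|B|$ *servers*, in which every client has a neighbour. An *assignment* of $X\subseteq A$ maps each client of $X$ to an adjacent server. A *semi-matching* is an assignment of $A$. The *load* of a server is the number of clients mapped to it. The goal is a semi-matching of smallest maximum load.

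In the one-way model, $E$ is split between Alice and Bob. Alice sends one message, and Bob outputs a semi-matching of $G$. A protocol has *ratio* $\alpha$ if the maximum load of its output is always at most $\alpha$ times the optimum.

Konrad and Rosén call the following their main theorem [KR, Theorem 3].

**Theorem 1.** *There are deterministic one-way protocols in which Alice sends*

1. *at most one edge per client, with ratio $\sqrt n+2$;*
2. *at most two edges per client, with ratio $2n^{1/3}+2$.*

*The messages have $n\lceil\log_2(m+1)\rceil$ and $2n\lceil\log_2(m+1)\rceil$ bits, respectively.*

### Previous proofs and bounds

In [KR], Alice computes a balanced semi-matching. This partitions the clients into classes, one per server. She then computes another balanced semi-matching for each class. The union is shown to be a *skeleton*: a subgraph that approximately preserves the optimum of every set of clients.

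The analysis occupies Lemmas 3–9 of [KR]. It characterizes the optimum by a Hall-type formula and passes to a set of least expansion. It then applies a charging inequality at both levels, and combines the results by Hölder's inequality and a three-case calculation. The exponents $1/2$ and $1/3$ are optimal for skeletons with one and two edges per client [KR, Lemma 10].

Assadi, Bernstein, Langley, Lau and Wang [ABLLW] showed that skeletons are dual to graphs called matching contractors. They proved a lower bound of $n^{1/4-o(1)}$ on the ratio achievable with $\tilde O(n)$ bits.

Hoppenworth, Mahabadi and Tarnawski [HMT] describe two further arguments for the exponent $1/3$ in their technical overview.

- The first [HMT, §2.1] uses a dispersion lemma for matching contractors. It relies on the duality theorem of [ABLLW], which is proved by linear programming and randomized rounding. It gives $\tilde O(n)$ edges rather than $2n$.
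- The second [HMT, §2.2] gives a short proof of the charging inequality and adapts the two-level analysis of [KR] to streams. It gives ratio $\tilde O(n^{1/3})$ in one pass, with $O(n\log^2 n)$ edges.

They also reach ratio $O(n^{1/3-\varepsilon_0})$, where $\varepsilon_0\approx0.007$, with $O(n\log^3 n)$ edges. That result uses a larger message and is incomparable with Theorem 1. We do not reprove it.

### What is new

We keep the first level of [KR] and replace the second. In a class of size $s$, Alice takes *any maximal partial assignment with loads at most $s/\tau$*, where $\tau$ is a parameter of order $n^{1/3}$.

Two elementary counts are borrowed, and both are proved below. Inequality (1) is the charging inequality of [KR, Lemma 6], proved as in [HMT, §2.2]. Lemma 2 is the standard count for greedy assignments, used for streaming in [KR, Lemma 2].

The contribution is the proportional cap, which removes the work of combining the two levels. The loads from different classes can simply be added. No set of least expansion, convexity estimate or case calculation is needed.

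We obtain ratio
$$\tau+n/\tau^2+2\qquad\text{for every real }\tau>0 .$$
Taking $\tau=n^{1/3}$ gives Theorem 1(2). Taking $\tau=(2n)^{1/3}$ improves it to $1.89\,n^{1/3}+2$.

Section 2 is the entire proof. Section 3 contains by-products.

## 2. The proof

A *partial assignment* of $U$ is an assignment of a subset of $U$. It is *maximal with cap $\lambda$* if all loads are at most $\lambda$ and no further client of $U$ can be added while keeping them so. The cap may be any positive real number. One greedy scan of the edges finds such a partial assignment.

**Lemma 2.** *Let $g$ be a partial assignment of $U$ that is maximal with cap $\lambda$. Let $Z\subseteq U$ be a set of clients that $g$ leaves unassigned. If $Z$ has an assignment $\mu$ with loads at most $d$, then $|Z|\le d|U|/\lambda$.*

*Proof.* Extend $g$ by sending every $z\in Z$ to $\mu(z)$. By maximality, every server of $\mu(Z)$ now has load greater than $\lambda$. The total load is at most $|U|$, so $|\mu(Z)|\le |U|/\lambda$. Finally, $|Z|\le d\,|\mu(Z)|$. ∎

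### Alice's message

Alice works in her own graph and ignores the clients that have no edge in it.

- **First edges.** She chooses an assignment $f$ that minimizes $\sum_b|A_b|^2$, where $A_b=f^{-1}(b)$ is the *class* of the server $b$.
- **Second edges.** Separately for each nonempty class $A_b$, she chooses a partial assignment $g_b$ of $A_b$ that is maximal with cap $|A_b|/\tau$.

In protocol 1 she sends the first edges. In protocol 2 she sends both kinds.

**Proposition 3.** *Let $d\ge1$, and suppose that $X\subseteq A$ has an assignment $\mu$ in Alice's graph with loads at most $d$. Then $X$ has*

*(a) an assignment along first edges with loads less than $\sqrt{dn}+1$;*

*(b) an assignment along first and second edges with loads less than $d\tau+1+n/\tau^2$.*

*Proof.* Put $X_b=X\cap A_b$. Every $a\in X$ satisfies $|A_{f(a)}|-1\le|A_{\mu(a)}|$, since otherwise moving $a$ to $\mu(a)$ would decrease $\sum_b|A_b|^2$. Sum this over $a\in X$. Each server occurs as $\mu(a)$ at most $d$ times, so
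$$\sum_b |X_b|\,(|A_b|-1)\;\le\;\sum_{a\in X}|A_{\mu(a)}|\;\le\;dn. \tag{1}$$
Every term on the left is nonnegative.

(a) By (1), $|X_b|(|X_b|-1)\le dn$. Hence $|X_b|<\sqrt{dn}+1$ for every $b$.

(b) Call $b$ *heavy* if $|X_b|\ge d\tau+1$. Assign each $a\in X_b$ by the following rule.

> If $b$ is heavy and $g_b(a)$ is defined, send $a$ along its second edge, to $g_b(a)$. Otherwise send $a$ along its first edge, to $b$.

*Load along first edges.* A server $b$ that is not heavy receives $|X_b|<d\tau+1$ clients. A heavy server $b$ receives only the clients of $X_b$ that $g_b$ leaves unassigned. By Lemma 2 with $U=A_b$ and $\lambda=|A_b|/\tau$, there are at most $d\tau$ of these.

*Load along second edges.* For heavy $b$, the inequality $|X_b|\le|A_b|$ gives
$$|X_b|(|A_b|-1)\;\ge\;(|X_b|-1)|A_b|\;\ge\; d\tau|A_b| .$$
So by (1), the heavy classes have total size at most $n/\tau$. A heavy class $A_b$ sends at most $|A_b|/\tau$ clients along second edges to any one server. Each server therefore receives at most $n/\tau^2$ clients along second edges.

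Adding the two loads proves (b). ∎

### Proof of Theorem 1

Bob outputs a best semi-matching among those that use only his own edges and the edges he received.

Let $\mu$ be an optimal semi-matching of $G$, with maximum load $d\ge1$. Let $X$ be the set of clients whose $\mu$-edge belongs to Alice. One of Bob's candidates assigns $X$ as in Proposition 3 and assigns $A\setminus X$ by $\mu$. In protocol 1, its maximum load is at most
$$\sqrt{dn}+1+d\;\le\;(\sqrt n+2)\,d .$$
In protocol 2, its maximum load is at most
$$d\tau+1+n/\tau^2+d\;\le\;(\tau+n/\tau^2+2)\,d .$$
Take $\tau=n^{1/3}$.

For each client, the message has one or two entries, each naming a server or "none". This gives the stated lengths. ∎

### Remarks

**Skeletons.** The message does not depend on $X$ or $d$, so Proposition 3 also gives both skeleton bounds of [KR]. Part (a) is the bound of their Lemma 5. Since loads are integers, part (b) with $\tau=n^{1/3}$ gives $\lceil(d+1)n^{1/3}\rceil$. This is at most the bound $\lceil 2dn^{1/3}\rceil$ of their Lemma 8.

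**Running time.** The proof needs only that no single move improves $f$. Alice reaches such an $f$ in at most $n^2$ improving moves. Bob's task is a standard flow computation. Both protocols therefore run in polynomial time.

## 3. By-products

Nothing in this section is needed for Theorem 1. Throughout, $\mu$ is an optimal semi-matching of $G$ and $d$ is its maximum load.

### 3.1 Weighted clients

Give each client a weight $w(a)>0$, known to both players. The load of a server is now the total weight assigned to it. As usual in communication complexity, we do not restrict the players' running time.

**Theorem 4.** *Theorem 1 holds for weighted clients, as does the ratio $\tau+n/\tau^2+2$.*

*Proof.* Alice minimizes $\sum_b w(A_b)^2$ and uses the caps $w(A_b)/\tau$. Lemma 2 and its proof hold with the weights $w(Z),w(U)$ in place of $|Z|,|U|$. Define $X$ and $X_b$ as before. Every weight is at most $d$, so $w(A)\le dn$.

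Minimality gives $w(A_{f(a)})-w(a)\le w(A_{\mu(a)})$ for $a\in X$. Multiplying by $w(a)$ and summing,
$$\sum_b\sum_{a\in X_b}w(a)\bigl(w(A_b)-w(a)\bigr)\;\le\; d\,w(A)\;\le\; d^2n .$$
The inner sum for $b$ is nonnegative. It is also at least $(w(X_b)-d)\,w(A_b)$, because $\sum_{a\in X_b}w(a)^2\le d\,w(A_b)$. Since $w(A_b)\ge w(X_b)$, it follows that $w(X_b)\le d(\sqrt n+1)$. This bounds the load of $X$ in protocol 1.

For protocol 2, call $b$ heavy if $w(X_b)\ge d(\tau+1)$. The heavy classes then have total weight at most $dn/\tau$. The same assignment rule gives load at most $d(\tau+1)$ along first edges and at most $dn/\tau^2$ along second edges.

In both protocols, the clients outside $X$ add at most $d$. ∎

### 3.2 One-pass streaming

We return to unit weights. The edges now arrive in a stream, in arbitrary order. Both algorithms below are deterministic. Each stores a subgraph and finally outputs a best semi-matching in it.

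The first result is [KR, Theorem 1], with the constant $3$ in place of $4$. The algorithm is theirs, except that it does not need to guess the optimum.

**Theorem 5.** *For $0\le\varepsilon\le1$, one pass and $O(n^{1+\varepsilon})$ stored edges suffice for ratio $3n^{(1-\varepsilon)/2}$.*

*Proof.* Let $\lambda=n^{(1-\varepsilon)/2}$ and $K=\lceil n^\varepsilon\rceil$. Store a greedy partial assignment $g$ with cap $\lambda$. Also store the first $K$ edges of each client, or all its edges if it has fewer. By Lemma 2, the set $Z$ of clients missed by $g$ has size at most $dn/\lambda$.

We assign $Z$ on its own. First use $\mu$ for the clients whose edges were all stored. Then send each remaining client, in turn, to the least loaded of its $K$ stored neighbours. That neighbour's load beforehand is at most $|Z|/K\le d\lambda$. So $Z$ is assigned with loads at most $d\lambda+1$. Adding $g$ gives loads at most $\lambda+d\lambda+1\le3\lambda d$. ∎

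The second result recovers the $\tilde O(n^{1/3})$ streaming ratio of [HMT], with $O(n\log n)$ stored edges in place of $O(n\log^2n)$. The use of dyadic scales, and of second-level algorithms that see a client's edges once it has joined a class, follows [HMT].

**Theorem 6.** *Let $L=\lceil\log_2n\rceil+1$. One pass and $2nL$ stored edges suffice for ratio $3Ln^{1/3}$.*

*Proof.* Let $\tau=n^{1/3}$. For each $0\le j<L$, build a greedy partial assignment $f_j$ with cap $2^j$, and let $A_{j,b}=f_j^{-1}(b)$. For each nonempty class $A_{j,b}$, build a greedy partial assignment $g_{j,b}$ with cap $2^j/\tau$. For every $j$, an arriving edge is offered first to $f_j$. It is then offered to $g_{j,b}$ if its client now lies in $A_{j,b}$. Each client stores at most two edges for each $j$.

Define the *level* of a client $a$ as the least $j$ such that $f_j(a)$ is defined just after the edge $a\mu(a)$ is processed. The level exists because $2^{L-1}\ge n$. Let $Y_j$ be the set of clients of level $j$. If $j\ge1$ and $a\in Y_j$, then $\mu(a)$ has load $2^{j-1}$ in $f_{j-1}$. There are at most $n/2^{j-1}$ such servers, so
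$$|Y_j|\le 2dn/2^j .$$
This also holds trivially for $j=0$.

Fix $j$, and call $b$ heavy if $|Y_j\cap A_{j,b}|>d\tau$. At most $2n/(2^j\tau)$ servers are heavy. Assign $Y_j$ by the rule of Proposition 3, using $f_j$ and the $g_{j,b}$.

For each $a\in Y_j\cap A_{j,b}$, the edge $a\mu(a)$ was offered to $g_{j,b}$. Apply Lemma 2 in the graph of edges offered to $g_{j,b}$. Since $|A_{j,b}|\le2^j$, at most $d\tau$ of these clients lack a second edge. So the load along first edges is at most $d\tau$. The load along second edges is at most
$$\frac{2n}{2^j\tau}\cdot\frac{2^j}{\tau}=2\tau .$$
Summing over the $L$ levels gives loads at most $L(d+2)\tau\le3L\tau d$. ∎
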